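\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\EE{{\mathcal{E}}}
\def\FF{{\mathcal{F}}}
\def\KK{{\mathcal{K}}}
\def\PP{{\mathcal{P}}}
\def\QQ{{\mathcal{Q}}}
\def\RR{{\mathcal{R}}}
\def\bE{{\mathbf{E}}}
\def\bP{{\mathbf{P}}}
\def\e{{\mathrm{e}}}
\newcommand{\lx}[1]{\langle #1\rangle}

\begin{document}

\title[Heat kernels through the critical point]{Heat kernels of subcritical, critical and supercritical Schr\"odinger semigroups with non-local perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, up to multiplicative constants and for all times, the heat kernel of a transient stable-like process under Green-tight local and non-local Feynman-Kac perturbations. A single formula covers the subcritical, critical and supercritical cases, and its constants remain bounded through the phase transition. Neither the process nor the perturbation is assumed to be symmetric.
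\end{abstract}

\maketitle

\section{Introduction}\label{SEC1}

Takeda \cite{T14} divided Schr\"odinger forms into subcritical, critical and supercritical ones and identified the type through the bottom of a spectrum. Li \cite{L17} carried this over to non-local perturbations. The effect of the type on the heat kernel is well understood in only one of the three cases. The global estimates of the unperturbed kernel survive exactly when the perturbation is subcritical. This is due to Takeda \cite{T07} on manifolds, to Wada \cite{W14} for stable-like processes, and to Kim, Kim and Kuwae \cite{KKK} in general. In the other two cases the general upper and lower bounds differ by a factor $\e^{kt}$. For the isotropic stable process, the growth of the expectation of a critical Feynman-Kac functional was found in \cite{TW16}, an ergodic type limit for its kernel in \cite{W19}, and supercritical asymptotics in \cite{Sh21}. Two-sided bounds are known for the Hardy potential \cite{BGJP}, which is scale invariant and not Green-tight; for the Laplacian see \cite{G06, Si81}. To our knowledge no two-sided bound was known for critical Green-tight perturbations, even for the fractional Laplacian with a bounded potential of compact support. In this paper we obtain sharp two-sided bounds in all three cases, uniformly in the distance to the critical point.

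Let $(E,d)$ be a locally compact separable metric space with a base point $o$, and let $m$ be a Radon measure with $0<V(x,R):=m(B(x,R))<\infty$ for $R>0$. Let $\phi$ be an increasing bijection of $[0,\infty)$ and put $\Phi(x,R):=V(x,R)\phi(R)$. Let $X$ be a Hunt process on $E$ with a transition density $p_t(x,y)$ and a L\'evy system $(J(x,y)m(dy),t)$. Our standing assumptions are the following:
\begin{description}
\item[(D)] $V(x,2R)\leq CV(x,R)$, $\phi(2R)\leq C\phi(R)$ and $\phi^{-1}(2t)\leq C\phi^{-1}(t)$;
\item[(HK)] for all $t>0$ and $x,y\in E$,
\[
p_t(x,y)\asymp \frac{t}{\Phi\left(x,d(x,y)\vee\phi^{-1}(t)\right)},\qquad J(x,y)\leq \frac{C}{\Phi(x,d(x,y))};
\]
\item[(T)] $f(t):=1/V(o,\phi^{-1}(t))$ satisfies $\int_t^\infty f(s)ds\leq Ctf(t)$ for $t\geq 1$.
\end{description}
For symmetric processes \textbf{(HK)} is characterized in \cite{CKW}. It also holds for every strictly $\alpha$-stable process on $\mathbb{R}^d$ whose L\'evy density is comparable to $|z|^{-d-\alpha}$, symmetric or not (see \cite{Wa07}). When $V(x,R)\asymp R^d$ and $\phi(R)=R^\alpha$, condition \textbf{(T)} means $d>\alpha$, that is, transience.

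Let $\mu=\mu^+-\mu^-$ be a signed measure and $F=F^+-F^-$ a bounded Borel function on $E\times E$ vanishing on the diagonal, with $F^\pm=(\pm F)\vee 0$. Set
\[
A^\pm_t:=A^{\mu^\pm}_t+\sum_{s\leq t}F^\pm(X_{s-},X_s),\quad A:=A^+-A^-,\quad P^A_tv(x):=\bE_x\left[\e^{A_t}v(X_t)\right].
\]
All functions vanish at the cemetery. The negative part will be Green-bounded and the positive part Green-tight (see \S\ref{SEC2}). The Birman-Schwinger operator of $A$ is
\[
Kv(x):=\bE_x\int_0^\infty \e^{-A^-_s}v(X_s)\,d\widehat A_s,\qquad \widehat A_t:=A^{\mu^+}_t+\sum_{s\leq t}\big(\e^{F^+}-1\big)(X_{s-},X_s),
\]
and its spectral radius is $r:=\lim_n\|K^n1\|_\infty^{1/n}$.

\begin{definition}\label{DEF11}
The perturbation $A$ is \emph{subcritical}, \emph{critical} or \emph{supercritical} according as $r<1$, $r=1$ or $r>1$.
\end{definition}

In \S\ref{SEC53} we express these notions through superharmonic functions. We also show that in the symmetric case $1-r$ may be replaced by Li's bottom of the spectrum $\lambda(\mu+F)$.

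The estimate involves the following functions, which depend only on the free process. With $\lx{x}:=1\vee\phi(d(o,x))$, put
\[
W(t):=\int_1^\infty (s\wedge t)f(s)ds,\quad g_t(x):=(t\wedge\lx{x})^2\frac{f(\lx{x})}{\lx{x}},\quad M_t(x):=1+\frac{t\,g_t(x)}{W(t)}.
\]
Here $g_t$ is comparable to a truncated Green function with pole $o$. Our main result (Theorem~\ref{THM51}) says that there is a number $\Lambda$ with the sign of $r-1$ and $|\Lambda|W(1/|\Lambda|)\asymp|r-1|$ such that, for $t\geq 1$, the density of $P^A_t$ satisfies
\begin{equation}\label{EQMAIN}
p^A_t(x,y)\asymp M_\sigma(x)M_\sigma(y)\,p_t(x,y)+\e^{\Lambda t}\,\frac{g_\sigma(x)g_\sigma(y)}{W(\sigma)},
\end{equation}
where
\begin{equation}\label{EQTAU}
\sigma:=t\wedge\tau,\qquad \tau:=1\vee|\Lambda|^{-1}\in[1,\infty].
\end{equation}
The exponent is the same in the upper and the lower bound, and the constants do not depend on $r$. If $r\geq 1$, the factors $M_\sigma$ can be dropped.

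For example, take $E=\mathbb{R}^d$, $\phi(R)=R^\alpha$, $d>\alpha$, and write $[x]:=1+|x|$. Then every critical perturbation satisfies, for $t\geq 1$,
\begin{equation}\label{EQRD}
p^A_t(x,y)\asymp\frac{t}{(t^{1/\alpha}+|x-y|)^{d+\alpha}}+\frac{1}{W(t)}\,\frac{(t\wedge[x]^\alpha)^2}{[x]^{d+\alpha}}\,\frac{(t\wedge[y]^\alpha)^2}{[y]^{d+\alpha}}.
\end{equation}
A perturbation with $|r-1|=\varepsilon>0$ has the same kernel up to the time $\tau$, where
\[
W(t)\asymp\begin{cases}t^{2-d/\alpha},& d<2\alpha,\\ \log(1+t),& d=2\alpha,\\ 1,& d>2\alpha,\end{cases}\qquad
\tau\asymp\begin{cases}\varepsilon^{-\alpha/(d-\alpha)},& d<2\alpha,\\ \varepsilon^{-1}\log(2+\varepsilon^{-1}),& d=2\alpha,\\ \varepsilon^{-1},& d>2\alpha.\end{cases}
\]
For $d\geq 2\alpha$ the kernel \eqref{EQRD} is not of the factorized form $M_t(x)M_t(y)p_t(x,y)$ familiar from the Hardy potential, as one sees at $x=y=0$.

The proof reduces the perturbation series to a Markov renewal equation on a ball (\S\ref{SEC3}) and estimates its solution uniformly in the total mass (\S\ref{SEC4}). Several ingredients are classical. The expansion of a Stieltjes exponential is used as in \cite{CKS}. Singling out the longest piece of a chain is related to the 3P and quasi-metric arguments of \cite{BHJ, FNV}. Exponential tilting and the time scale $\tau$ are familiar from pinning models \cite{Gi07, So08}. Diffusions, recurrent processes and the borderline transient processes that violate \textbf{(T)} are not treated here.

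\section{Green-tight perturbations and scale functions}\label{SEC2}

We assume that $A^{\mu^\pm}$ are positive continuous additive functionals such that, for all $x$ and all Borel $k\geq 0$,
\[
\bE_x\int_0^\infty k(s,X_s)\,dA^{\mu^\pm}_s=\int_0^\infty\!\!\int_E p_s(x,z)k(s,z)\mu^\pm(dz)ds.
\]
This is automatic for absolutely continuous measures, and for symmetric $X$ it is the Revuz correspondence in the strict sense. Let $G(x,y):=\int_0^\infty p_t(x,y)dt$ and
\[
\nu^\pm(dz):=\mu^\pm(dz)+\Big(\int_E\big[F^\pm(z,w)J(z,w)+F^\pm(w,z)J(w,z)\big]m(dw)\Big)m(dz).
\]
Our hypotheses on the perturbation are
\begin{gather}
\|F\|_\infty+\|G\nu^+\|_\infty+\|G\nu^-\|_\infty<\infty,\label{EQGB}\\
\lim_{\eta\to0}\sup_x\int_0^\eta\!\!\int_Ep_s(x,z)\nu^+(dz)ds=0,\qquad \lim_{R\to\infty}\big\|G(1_{B(o,R)^c}\nu^+)\big\|_\infty=0.\label{EQGT}
\end{gather}
In the symmetric case these are the usual Green-boundedness and Green-tightness. No conditional Green-tightness is required.

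The constants in $\lesssim$ and $\asymp$ depend only on $X$, on $o$, on an upper bound in \eqref{EQGB} and on the rates of convergence in \eqref{EQGT}. In particular they are the same for all the functionals $\beta A$ with $0\leq\beta\leq\beta_0$. Between kernels these symbols denote inequalities of measures. The letter $\gamma$ denotes a positive exponent that depends only on \textbf{(D)} and may increase from line to line. Functions of time vanish on $(-\infty,0)$, and $*$ is convolution in time, combined with composition in space for kernels.

By \textbf{(D)},
\begin{equation}\label{EQPHI}
\Phi(x,kR)\lesssim k^\gamma\Phi(z,R)\qquad\text{if }k\geq1\text{ and } d(x,z)\leq kR.
\end{equation}
Hence $p_t(x,y)\asymp p_t(y,x)$, and the integral of $p_t$ in either variable is $\asymp 1$. Taking $t=\phi(R)$ in this integral gives
\begin{equation}\label{EQTAIL}
\int_{d(x,y)>R}\big(J(x,y)+J(y,x)\big)m(dy)\lesssim\frac1{\phi(R)}.
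\end{equation}
Put $b(t):=\int_{t\vee1}^\infty f(s)ds$. Then $W(t)=\int_0^tb(s)ds$ is increasing and concave, and $W(t)/t\to0$. There is $\gamma_0\in(0,1)$ such that for $t,k\geq1$,
\begin{equation}\label{EQFB}
k^{-\gamma}f(t)\lesssim f(kt)\leq f(t),\quad tf(t)\asymp b(t)\leq \frac{W(t)}t,\quad b(kt)\lesssim k^{-\gamma_0}b(t).
\end{equation}
The last bound follows by integrating $-b'/b=f/b\gtrsim1/t$. It gives $W(kt)\lesssim k^{1-\gamma_0}W(t)$, so $W(\tau)/\tau$ determines $\tau\geq1$ up to constants.

A number $\eta\in(0,1]$ will be fixed in \S\ref{SEC3}. Set
\[
a_x(s):=p_s(x,o)1_{\{s\geq\eta\}}.
\]

\begin{lemma}\label{LM21}
Let $t\geq1$ and $x,y\in E$.
\begin{itemize}
\item[(1)] $(s/t)\,a_x(t)\lesssim a_x(s)\lesssim(t/s)^\gamma a_x(t)$ for $\eta\leq s\leq t$, and $a_x(t)\lesssim f(t)$.
\item[(2)] $\int_0^{2t}a_x(s)ds\asymp g_t(x)\lesssim b(\lx{x})$, and $g_t\leq g_{kt}\leq k^2g_t$ for $k\geq1$. Moreover $ta_x(t)\lesssim g_t(x)$, with $\asymp$ if $\lx{x}\geq t$.
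\item[(3)] $p_t(x,y)\asymp a_y(t)$ if $\lx{x}\leq t$. In all cases $a_x(t)a_y(t)\lesssim f(t)p_t(x,y)$.
\end{itemize}
\end{lemma}
\begin{proof}
By \textbf{(HK)}, $a_x(s)\asymp sf(s\vee\lx{x})/(s\vee\lx{x})$ for $s\geq\eta$. Together with \eqref{EQFB} this gives (1) and (2); the integral over $s\geq\lx{x}$ is controlled by \textbf{(T)}. If $\lx{x}\leq t$, then $d(x,y)\vee\phi^{-1}(t)\asymp d(o,y)\vee\phi^{-1}(t)$, and \eqref{EQPHI} gives the first part of (3). For the second we may suppose $d(o,x)\leq d(o,y)$. Then $d(x,y)\leq2d(o,y)$, so $p_t(x,y)\gtrsim a_y(t)$, while $a_x(t)\lesssim f(t)$.
\end{proof}

\begin{lemma}\label{LM22}
Let $1\leq\sigma\leq t$ and $\varepsilon_\sigma:=W(\sigma)/\sigma$, and set
\[
\Theta:=p_t(x,y)+\frac{a_x(t)g_t(y)+g_t(x)a_y(t)}{\varepsilon_\sigma}+\frac{f(t)g_t(x)g_t(y)}{\varepsilon_\sigma^2}.
\]
Then
\[
M_\sigma(x)M_\sigma(y)p_t(x,y)\asymp\Theta\lesssim p_t(x,y)+\Big(\frac t\sigma\Big)^4\frac{g_\sigma(x)g_\sigma(y)}{W(\sigma)}.
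\]
\end{lemma}
\begin{proof}
We have $tf(t)\lesssim b(\sigma)\leq\varepsilon_\sigma$. If $\lx{x}\leq\sigma$ then $g_t(x)=g_\sigma(x)$, and otherwise both are $\lesssim\varepsilon_\sigma$. Thus $M_\sigma(x)\asymp1+g_t(x)/\varepsilon_\sigma$, and $M_\sigma(x)\asymp1$ if $\lx{x}>\sigma$.

If $\lx{x},\lx{y}\leq t$, then $p_t(x,y)\asymp a_x(t)\asymp a_y(t)\asymp f(t)$ and the comparison is immediate. Let $\lx{x}>t$, so that $g_t(x)\asymp ta_x(t)$. By Lemma~\ref{LM21}(3),
\[
\frac{g_t(x)a_y(t)}{\varepsilon_\sigma}\lesssim p_t(x,y),\qquad \frac{f(t)g_t(x)g_t(y)}{\varepsilon_\sigma^2}\lesssim\frac{a_x(t)g_t(y)}{\varepsilon_\sigma}.
\]
The last expression is $\asymp p_t(x,y)g_t(y)/\varepsilon_\sigma$ if $\lx{y}\leq t$. If $\lx{y}>t$, it is $\lesssim p_t(x,y)$ by the first inequality with $x$ and $y$ exchanged. This proves the comparison. The upper bound follows from $a_x(t)\lesssim g_t(x)/\sigma$, $\sigma^2f(t)\lesssim W(\sigma)$ and $g_t\leq(t/\sigma)^2g_\sigma$.
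\end{proof}

We shall also use the following form of the Perron-Frobenius theorem (see \cite{B57}). Let $T$ be a kernel on a measurable space with $c\pi\leq T(w,\cdot)\leq C\pi$ for a finite measure $\pi\neq0$. Then $Th=\vartheta h$ for some $\vartheta>0$ and some $h$ with $c/C\leq h\leq1$. We call $\vartheta$ the \emph{Perron root}. It is the spectral radius of $T$ on bounded functions. Hence it lies between $\inf T1$ and $\sup T1$, and it is monotone and homogeneous in $T$.

\section{Reduction to a renewal equation}\label{SEC3}

Define two measures on $E\times E$ by
\begin{align*}
\Pi(dz,dw)&:=\mu^+(dz)\delta_z(dw)+\big(\e^{F^+(z,w)}-1\big)J(z,w)m(dz)m(dw),\\
\Pi^-(dz,dw)&:=\mu^-(dz)\delta_z(dw)+F^-(z,w)J(z,w)m(dz)m(dw).
\end{align*}
Their marginals are $\lesssim\nu^+$ and $\leq\nu^-$ respectively. Write
\[
\|\Pi\|:=\sup_x\int\big(G(x,z)+G(w,x)\big)\Pi(dz,dw),
\]
and let $\|\Pi\|_\eta$ be the same quantity with $G$ replaced by $\int_0^\eta p_s\,ds$. Fix $C_0\geq1$ with $\|\Pi\|,\|\Pi^-\|\leq C_0$, and put $\delta:=1/(16C_0)$. We choose $\eta\in(0,1]$ and $B=B(o,R_1)$ with $\phi(R_1)\geq1$ so that
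\begin{equation}\label{EQCUT}
\|\Pi\|_\eta\leq\delta,\qquad\big\|1_{(B\times B)^c}\Pi\big\|\leq\delta.
\end{equation}
The first inequality is possible by \eqref{EQGT}. For the second, consider the term $G(x,z)$; the term $G(w,x)$ is handled in the same way. The contribution of $z\notin B_0:=B(o,R_0)$ is small for large $R_0$ by \eqref{EQGT}. By \eqref{EQTAIL}, the contribution of $z\in B_0$, $w\notin B$ is $\lesssim\|G1_{B_0}\|_\infty/\phi(R_1-R_0)$. This is small for large $R_1$, since $G1_{B_0}$ is bounded by \textbf{(T)}.

A triple $(s,z,w)$ is called \emph{minor} if $s<\eta$ or $(z,w)\notin B\times B$. Let $\mathcal{M}$ be the set of minor triples. Put $p^{(0)}:=p$ and, for $n\geq1$,
\begin{equation}\label{EQCHAIN}
p^{(n)}_t(x,y):=\int\prod_{i=1}^{n+1}p_{s_i}(w_{i-1},z_i)\prod_{i=1}^n1_{\mathcal{M}}(s_i,z_i,w_i)\,ds_i\,\Pi(dz_i,dw_i),
\end{equation}
where $w_0=x$, $z_{n+1}=y$, all $s_i>0$ and $s_1+\dots+s_{n+1}=t$. Further put
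\[
p^-_t(x,y):=\int_0^t\!\!\int p_s(x,z)p_{t-s}(w,y)\Pi^-(dz,dw)ds.
\]

\begin{lemma}\label{LM31}
For all $t,x,y$ we have $\sum_{n\geq0}p^{(n)}_t(x,y)\lesssim p_t(x,y)$ and $p^-_t(x,y)\lesssim p_t(x,y)$.
\end{lemma}
\begin{proof}
We call the factors $p_{s_i}$ in \eqref{EQCHAIN} flights and the factors $\Pi$ interactions. We first bound the initial and final segments of a chain, with all durations integrated over $(0,\infty)$.

An initial segment consists of $k$ flights, each followed by an interaction. By \eqref{EQCUT} its integral is at most $(2\delta)^k\leq8^{-k}$.

A final segment consists of $k\geq1$ interactions, each followed by a flight, and ends at $y$. Group each interaction with the next flight and integrate these $k$ pairs from left to right. Each pair gives at most $C_0$. Keep the $k-1$ conditions $\mathcal{M}$ that involve only variables of the segment, and use $1_{\mathcal{M}}\leq1_{\{s<\eta\}}+1_{(B\times B)^c}$. This produces $2^{k-1}$ terms. In each term every condition lowers the bound for one pair to $\delta$, and a pair is affected by at most two conditions. So the integral is at most
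\[
2^{k-1}C_0^k(\delta/C_0)^{(k-1)/2}=2C_0\,2^{-k}.
\]

Now give the $i$-th flight the size $d(w_{i-1},z_i)\vee\phi^{-1}(s_i)$ and the $i$-th interaction the size $d(z_i,w_i)$. Let $\ell$ be the largest of these $2n+1$ sizes, and $v$ the starting point of a piece of size $\ell$. Then $t\leq(n+1)\phi(\ell)$, and all points of the chain lie within $(2n+1)\ell$ of $x$. By \textbf{(D)} and \eqref{EQPHI},
\begin{equation}\label{EQBIG}
\frac1{\Phi(v,\ell)}\lesssim n^\gamma\,\frac{p_t(x,y)}t.
\end{equation}
Split \eqref{EQCHAIN} according to which piece is the largest.

If it is the $i$-th flight, this flight is $\lesssim n^\gamma p_t(x,y)$ by \eqref{EQBIG}. Take the $s_j$, $j\neq i$, as variables. What remains is an initial segment with $i-1$ interactions and a final one with $n-i+1$.

If it is the $i$-th interaction, then $z_i\neq w_i$, so $\Pi(dz_i,dw_i)\lesssim n^\gamma t^{-1}p_t(x,y)m(dz_i)m(dw_i)$. The $i$-th flight integrated in $z_i$ and the $(i+1)$-st flight integrated in $w_i$ are both $\lesssim1$. Take the $s_j$, $j\neq i+1$, as variables. The integration in $s_i$ gives a factor $t$. What remains is an initial segment with $i-1$ interactions and a final one with $n-i$.

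Thus $p^{(n)}_t\lesssim n^{\gamma+1}2^{-n}p_t$, which is summable. The same argument with $n=1$ and $\Pi^-$ in place of $\Pi$ bounds $p^-_t$; it uses only $\|\Pi^-\|\leq C_0$.
\end{proof}

Let $P^-_tv(x):=\bE_x[\e^{-A^-_t}v(X_t)]$, and define a kernel $\KK(x;ds,dz,dw)$ by
\[
\int k\,d\KK(x;\cdot):=\bE_x\int_0^\infty\e^{-A^-_s}k(s,X_{s-},X_s)\,d\widehat A_s.
\]

\begin{lemma}\label{LM32}
We have $P^-_t(x,dy)\asymp p_t(x,y)m(dy)$ and
\[
p_s(x,z)\,ds\,\Pi(dz,dw)\lesssim\KK(x;ds,dz,dw)\leq p_s(x,z)\,ds\,\Pi(dz,dw).
\]
The upper bound for $P^-_t$ also holds with constant $1$.
\end{lemma}
\begin{proof}
Without the factor $\e^{-A^-}$ we have equalities, by the definition of $A^{\mu^+}$ and of the L\'evy system. This gives the upper bounds. Since $F^+F^-=0$, we have $A^-_s=A^-_{s-}$ for $d\widehat A$-a.e.\ $s$. For $k\geq0$, Fubini's theorem and the Markov property give
\[
\bE_x\int_0^\infty A^-_{s-}\,k(s,X_{s-},X_s)\,d\widehat A_s=\int p^-_s(x,z)k(s,z,w)\,ds\,\Pi(dz,dw).
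\]
By Lemma~\ref{LM31}, the mean of $A^-_{s-}$ under the normalized measure $k\,d\widehat A\,d\bP_x$ is therefore bounded by a constant independent of $k$ and $x$. Jensen's inequality yields the lower bound for $\KK$. The proof for $P^-_t$ is the same, using $\bE_x[A^-_tv(X_t)]=\int p^-_t(x,y)v(y)m(dy)$.
\end{proof}

Let $\KK_1$ and $\KK_2$ be the restrictions of $\KK$ to $\mathcal{M}$ and to its complement, with the variable $z$ integrated out. As $\e^{A^+}$ is the Stieltjes exponential of $\widehat A$, we have
\[
\e^{A^+_t}=\sum_{n\geq0}\int_{0<s_1<\dots<s_n\leq t}d\widehat A_{s_1}\cdots d\widehat A_{s_n}.
\]
The Markov property gives $P^A=\sum_{n\geq0}(\KK_1+\KK_2)^{*n}*P^-$. Grouping the consecutive factors $\KK_1$, we obtain
\begin{equation}\label{EQDEC}
P^A=\RR+\sum_{k\geq1}\QQ^{*k}*\RR,\qquad\RR:=\sum_{n\geq0}\KK_1^{*n}*P^-,\qquad\QQ:=\sum_{n\geq0}\KK_1^{*n}*\KK_2.
\end{equation}
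Let $\pi(dw):=1_B(w)\Pi(B,dw)$. Since $G(o,\cdot)\gtrsim1$ on $B$, we have $\pi(B)\lesssim1$. For $z\in B$ and $s\geq\eta$ we have $p_s(x,z)\asymp a_x(s)$. Hence Lemmas~\ref{LM31} and \ref{LM32} give
\begin{equation}\label{EQRQ}
\RR_t(x,dy)\asymp p_t(x,y)m(dy),\qquad\QQ(x;ds,dw)\asymp\KK_2(x;ds,dw)\asymp a_x(s)\,ds\,\pi(dw).
\end{equation}
The lower bounds come from the terms $n=0$.

Suppose $\pi\neq0$ and put $\bar\pi:=\pi/\pi(B)$. The kernel $T(w,dw'):=\QQ(w;(0,\infty),dw')$ on $B$ is comparable to $\pi$. Let $\vartheta\asymp\pi(B)$ be its Perron root and $h\asymp1$ its eigenfunction. Extend $h$ to $E$ by $h(x):=\vartheta^{-1}\int\QQ(x;(0,\infty),dw)h(w)$. By \eqref{EQRQ} and Lemma~\ref{LM21}, $h\asymp g_\infty$.

\begin{proposition}\label{PRO33}
The numbers $r-1$ and $\vartheta-1$ have the same sign, and $|r-1|\asymp|\vartheta-1|$. If $\vartheta=1$, then $Kh=h$.
\end{proposition}
\begin{proof}
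Write $K=K_1+K_2$, where $K_i$ is $\KK_i$ integrated in time. Then $\|K_1\|\leq1/8$ and $h=\vartheta^{-1}\sum_nK_1^nK_2h$, so $h-K_1h=K_2h/\vartheta$. Consequently
\[
Kh=\big(1+(\vartheta-1)q\big)h,\qquad q:=\frac{K_2h}{\vartheta h},
\]
and $1\lesssim q\leq1$ by \eqref{EQRQ}. Since $h$ is bounded, $Kh\geq\beta h$ implies $r\geq\beta$. Conversely, we have
\[
K^n1=K_1^n1+\sum_{j<n}K^jK_2K_1^{n-1-j}1
\]
and $K_21\lesssim h$, so $Kh\leq\beta h$ implies $r\leq\beta\vee\frac18$. The assertions follow.
\end{proof}

The next observation will be used repeatedly. If a kernel on $B$ satisfies $\mathcal{N}(w;ds,dw')\asymp q(s)ds\,\bar\pi(dw')$, then
\begin{equation}\label{EQMIX}
\mathcal{N}^{*k}(w;ds,dw')\asymp\bar\pi\mathcal{N}^{*k}(ds,B)\,\bar\pi(dw'),\qquad k\geq1,
\end{equation}
with constants independent of $k$. Indeed, it is enough to replace the first and the last factor by $q(s)ds\,\bar\pi$.

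Define a probability kernel on $B$ by
\begin{equation}\label{EQP}
\PP(w;ds,dw'):=\frac{\QQ(w;ds,dw')h(w')}{\vartheta h(w)}\asymp f(s)1_{\{s\geq\eta\}}ds\,\bar\pi(dw'),
\end{equation}
and set
\begin{equation}\label{EQU}
U(ds):=\sum_{k\geq0}\vartheta^k\,\bar\pi\PP^{*k}(ds,B)=\delta_0(ds)+u(s)ds,\qquad e_y(s):=\int_Bp_s(w,y)\pi(dw).
\end{equation}

\begin{proposition}\label{PRO34}
For all $t>0$ and $x\in E$,
\[
P^A_t(x,dy)\asymp\big(p_t(x,y)+I_t(x,y)\big)m(dy),\qquad I_t(x,y):=(a_x*U*e_y)(t).
\]
Moreover $e_y(s)\asymp\vartheta a_y(s)$ for $s\geq\eta$, and $\int_0^te_y(s)ds\lesssim g_t(y)$ for $t\geq1$.
\end{proposition}
\begin{proof}
By \eqref{EQRQ} and \eqref{EQMIX}, $\sum_{k\geq1}\QQ^{*k}(x;ds,dw)\asymp(a_x*U)(s)\,ds\,\pi(dw)$. Insert this into \eqref{EQDEC}. The comparison of $e_y$ with $a_y$ follows from \textbf{(HK)}. It remains to check that $\int_0^\eta e_y\lesssim g_1(y)$. If $d(o,y)\leq2R_1$, the left side is at most $\|\Pi\|$ and $g_1(y)\gtrsim1$. Otherwise $p_s(w,y)\lesssim1/\Phi(o,d(o,y))=g_1(y)$ for $w\in B$ and $s\leq\eta$.
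\end{proof}

\section{Renewal estimates}\label{SEC4}

Estimates of densities in this section hold for almost every $t$. A probability kernel on $B$ such as $\PP$ defines a Markov chain with time increments $\xi_1,\xi_2,\dots$. We write $S_k:=\xi_1+\dots+\xi_k$ and start the chain from $\bar\pi$. We write $\bE^w$ and $\bP^w$ for one step $\xi$ from $w$.

The first lemma combines the last-exit decomposition, used as in \cite{E73}, with the classical device of multiplying a convolution power by $t$ (cf.\ \cite{CNW}). The two fit together because $sf(s)\asymp b(s)$.

\begin{lemma}\label{LM41}
Let $0\leq\lambda\lesssim1$ and $\tau_\lambda:=1\vee\lambda^{-1}$. Let $\widetilde\PP$ be a probability kernel with
\[
\widetilde\PP(w;ds,dw')\asymp\e^{-\lambda s}f(s)1_{\{s\geq\eta\}}ds\,\bar\pi(dw'),
\]
and let $\widetilde U:=\sum_{k\geq0}\bar\pi\widetilde\PP^{*k}(\cdot,B)=\delta_0+\tilde u(s)ds$. Then $\tilde u\lesssim1$ on $(0,2]$, and
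\[
\widetilde U([0,t])\asymp\frac t{W(t\wedge\tau_\lambda)}\quad(t\geq1),\qquad\tilde u(t)\asymp\frac1{W(t\wedge\tau_\lambda)}\quad(t\geq2).
\]
\end{lemma}
\begin{proof}
Put $\tilde b(t):=\int_{t\vee\eta}^\infty\e^{-\lambda s}f(s)ds$ for $t\geq0$. By \eqref{EQFB}, $\tilde b(t)\lesssim\e^{-\lambda t}b(t)$ for all $t\geq0$, and $\tilde b\asymp b$ on $[0,\tau_\lambda]$. As $b$ is non-increasing, $\widetilde W(t):=\int_0^t\tilde b\asymp W(t\wedge\tau_\lambda)$. We have
\begin{equation}\label{EQLAST}
1=\sum_{k\geq0}\bP(S_k\leq t<S_{k+1})\asymp(\widetilde U*\tilde b)(t),\qquad t\geq0.
\end{equation}
Integration gives $(\widetilde U*\widetilde W)(t)\asymp t$. The estimate of $\widetilde U([0,t])$ follows from
\[
(\widetilde U*\widetilde W)(t)\leq\widetilde U([0,t])\widetilde W(t)\leq(\widetilde U*\widetilde W)(2t).
\]
In particular $\tilde u\lesssim f(\eta)\widetilde U([0,2])\lesssim1$ on $(0,2]$.

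Next let $\kappa(s):=s\e^{-\lambda s}f(s)1_{\{s\geq\eta\}}$. In the identity
\[
t\,\bP(S_k\in dt)=\sum_{j=1}^k\bE[\xi_j;S_k\in dt],
\]
replace the $j$-th transition, weighted by $\xi_j$, with the comparable kernel $\kappa(s)ds\,\bar\pi$. Summing over $j$ and $k$, we obtain
\begin{equation}\label{EQDIFF}
t\,\tilde u(t)\asymp(\widetilde U*\widetilde U*\kappa)(t).
\end{equation}
For $s\geq\eta$ we have $\kappa(s)\asymp\e^{-\lambda s}b(s)\gtrsim\tilde b(s-\eta)$. For $j\tau_\lambda\leq s<(j+1)\tau_\lambda$ we have
\[
\kappa(s)\lesssim\e^{-j}b(s-j\tau_\lambda)\lesssim\e^{-j}\tilde b(s-j\tau_\lambda);
\]
if $\lambda=0$, only $j=0$ occurs. Therefore \eqref{EQLAST} yields $1_{[\eta,\infty)}\lesssim\widetilde U*\kappa\lesssim1$. Now \eqref{EQDIFF} gives $\widetilde U([0,t-\eta])\lesssim t\tilde u(t)\lesssim\widetilde U([0,t])$, which completes the proof.
\end{proof}

In the next proposition $\PP$ is any probability kernel with the bounds in \eqref{EQP}, and $\vartheta$ is a free parameter in \eqref{EQU}.

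\begin{proposition}\label{PRO42}
Let $1/2\leq\vartheta\lesssim1$. There is a number $\Lambda$ with the sign of $\vartheta-1$ such that $|\Lambda|\lesssim1$, $|\Lambda|W(1/|\Lambda|)\asymp|\vartheta-1|$ and, with $\sigma$ as in \eqref{EQTAU},
\begin{equation}\label{EQUT}
u(t)\asymp\frac{\e^{\Lambda t}}{W(\sigma)}+\frac{\sigma^2f(t)}{W(\sigma)^2},\qquad t\geq2.
\end{equation}
For $t\geq1$ we also have
\begin{equation}\label{EQUM}
\int_{[0,t]}\e^{-\Lambda s}U(ds)\asymp\frac t{W(\sigma)}\ \text{ if }\Lambda\geq0,\qquad U([0,t])\asymp\frac\sigma{W(\sigma)}\ \text{ if }\Lambda<0.
\end{equation}
\end{proposition}
\begin{proof}
Note that the second term in \eqref{EQUT} is always $\lesssim1/W(\sigma)$.

\emph{Step 1: tilting.} Let $\chi$ be a function of time with $0<\chi\leq1$, and let $U^\chi=\delta_0+u^\chi(s)ds$ be defined as $U$, with $\chi\PP$ in place of $\PP$. Suppose that $\e^{-\Lambda s}\chi(s)\asymp\e^{-\lambda s}$ with $0\leq\lambda\lesssim1$, and that the kernel
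\[
T_\Lambda(w,dw'):=\vartheta\int\e^{-\Lambda s}\chi(s)\PP(w;ds,dw')
\]
has Perron root $1$. Its eigenfunction $h_\Lambda$ is $\asymp1$, so $\widetilde\PP:=\vartheta\e^{-\Lambda s}\chi\PP\,h_\Lambda(w')/h_\Lambda(w)$ satisfies the hypothesis of Lemma~\ref{LM41}. The factors $h_\Lambda$ telescope in convolution powers, whence
\begin{equation}\label{EQTILT}
U^\chi(ds)\asymp\e^{\Lambda s}\widetilde U(ds).
\end{equation}
On the ranges of $\Lambda$ considered below the Perron root of $T_\Lambda$ is continuous. This holds because $T_{\Lambda'}$ lies between $(1\pm o(1))T_\Lambda$ as $\Lambda'\to\Lambda$.

\emph{Step 2: the case $\vartheta\geq1$.} Take $\chi=1$. For $\lambda>0$,
\[
1-\vartheta^{-1}T_\lambda1(w)=\bE^w[1-\e^{-\lambda\xi}]\asymp\int_\eta^\infty(1\wedge\lambda s)f(s)ds\asymp\lambda W(1/\lambda).
\]
Also $T_\lambda1\leq\vartheta\e^{-\lambda\eta}$ and $T_01=\vartheta$. So the Perron root equals $1$ at some $\Lambda$ with $0\leq\Lambda\lesssim1$ and $\Lambda W(1/\Lambda)\asymp\vartheta-1$, where $\Lambda=0$ if $\vartheta=1$. The assertions follow from \eqref{EQTILT} and Lemma~\ref{LM41}.

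\emph{Step 3: the exponent for $\vartheta<1$.} Put $\varepsilon:=1-\vartheta\leq1/2$, and choose $\tau_0\geq1$ with $W(\tau_0)/\tau_0=\varepsilon\wedge W(1)\asymp\varepsilon$. By \eqref{EQFB} there is a constant $L\geq2$ such that $\bP^w(\xi>L\tau_0)\leq\varepsilon/2$ for all $w$. Let
\[
\chi(s):=\exp\big(-2C_1(s-L\tau_0)^+/\tau_0\big),
\]
with a constant $C_1\geq1$ to be chosen. For $0\leq\beta\leq C_1/\tau_0$,
\[
T_{-\beta}1(w)\geq\vartheta\,\bE^w[1+\beta\xi;\,\xi\leq L\tau_0]\geq(1-\varepsilon)\big(1-\varepsilon/2+c\beta\tau_0\varepsilon\big),
\]
where $c>0$ does not depend on $C_1$. Here we used $\int_\eta^{2\tau_0}sf(s)ds\gtrsim W(\tau_0)$. Take $C_1:=1\vee(4/c)$. Then the Perron root exceeds $1$ at $\beta=C_1/\tau_0$.

For $\beta\leq1/\tau_0$ we have $\e^{\beta s}\chi(s)-1\lesssim\beta(s\wedge\tau_0)$, so $T_{-\beta}1\leq(1-\varepsilon)(1+C\beta\tau_0\varepsilon)$. This is less than $1$ when $\beta\tau_0$ is a sufficiently small constant. Hence the Perron root equals $1$ at some $\Lambda=-\beta$ with $\beta\asymp1/\tau_0$.

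Now $\tau\asymp\tau_0$ and $|\Lambda|W(1/|\Lambda|)\asymp\varepsilon$. Further $\e^{\beta s}\chi(s)\asymp\e^{-\lambda s}$ with $\lambda=2C_1/\tau_0-\beta\asymp1/\tau$. By Step 1,
\begin{equation}\label{EQUCHI}
u^\chi(t)\asymp\frac{\e^{\Lambda t}}{W(\sigma)}\quad(t\geq2),\qquad U^\chi([0,t])\gtrsim\frac\sigma{W(\sigma)}\quad(t\geq1),
\end{equation}
and $u^\chi\lesssim1$ on $(0,2]$. Lemma~\ref{LM41} with $\lambda=0$ gives $U([0,t])\lesssim t/W(t)$, and $U([0,\infty))=1/\varepsilon\asymp\tau/W(\tau)$. Since $U\geq U^\chi$, this proves \eqref{EQUM}.

\emph{Step 4: the long increments.} Put $\mathcal{S}:=\sum_{k\geq0}(\vartheta\chi\PP)^{*k}$ and $\mathcal{T}:=\vartheta(1-\chi)\PP$. Then
\[
U-U^\chi=\sum_{l\geq1}\bar\pi\,\mathcal{S}*(\mathcal{T}*\mathcal{S})^{*l}(\cdot,B),
\]
and this measure vanishes on $[0,\tau_0]$. From any starting point, $\mathcal{S}$ has mass at most $1/\varepsilon$. The mass of $\mathcal{T}$ is at most $\varepsilon/2$, and it is also $\lesssim\tau f(\tau)$.

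We bound the density of the $l$-th term at $t\geq\tau_0$. One of its $2l+1$ factors has duration $s\geq t/(2l+1)$. If it is a factor $\mathcal{T}$, its density with respect to $ds\,\bar\pi$ is $\lesssim l^\gamma f(t)$. The masses of the other factors then have product at most $2^{1-l}\varepsilon^{-2}$. If it is a factor $\mathcal{S}$, then by \eqref{EQMIX}, \eqref{EQUCHI} and the concavity of $W$ its density is
\[
\lesssim\frac{l}{W(\tau)}\,\e^{-\beta t/(2l+1)}\lesssim\frac{l^{\gamma}}{W(\tau)}\,\frac{f(t)}{f(\tau)}.
\]
The masses of the other factors then have product $\lesssim2^{-l}\tau f(\tau)/\varepsilon$. In both cases the contribution is $\lesssim l^\gamma2^{-l}f(t)/\varepsilon^2$. Summing over the choice of the factor and over $l$ gives $u(t)-u^\chi(t)\lesssim f(t)/\varepsilon^2$. This proves the upper bound in \eqref{EQUT}.

For the lower bound, let first $t\geq(L+3)\tau_0$. Keep only the term $l=1$, with both factors $\mathcal{S}$ of duration at most $\tau_0$. Since $1-\chi\gtrsim1$ on $[(L+1)\tau_0,\infty)$, we get
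\[
u(t)\gtrsim U^\chi([0,\tau_0])^2f(t)\gtrsim f(t)/\varepsilon^2.
\]
For $2\leq t\leq(L+3)\tau_0$ the first term of \eqref{EQUT} dominates the second. In both ranges $u\geq u^\chi$, so \eqref{EQUCHI} finishes the proof.
\end{proof}

\section{Heat kernel estimates}\label{SEC5}

We can now state and prove the main result.

\begin{theorem}\label{THM51}
Assume \textbf{(D)}, \textbf{(HK)}, \textbf{(T)}, \eqref{EQGB} and \eqref{EQGT}. There is a real number $\Lambda$ with the sign of $r-1$, $|\Lambda|\lesssim1$ and $|\Lambda|W(1/|\Lambda|)\asymp|r-1|$, for which the following holds. The kernel $P^A_t(x,\cdot)$ has a density $p^A_t(x,\cdot)$ with $p^A_t\asymp p_t$ for $t\leq1$. For $t\geq1$, $x,y\in E$ and $\sigma=t\wedge(1\vee|\Lambda|^{-1})$:
\begin{itemize}
\item[(1)] if $A$ is subcritical, then
\[
p^A_t(x,y)\asymp M_\sigma(x)M_\sigma(y)p_t(x,y)+\e^{-|\Lambda|t}\frac{g_\sigma(x)g_\sigma(y)}{W(\sigma)};
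\]
\item[(2)] if $A$ is critical, then
\[
p^A_t(x,y)\asymp p_t(x,y)+\frac{g_t(x)g_t(y)}{W(t)};
\]
\item[(3)] if $A$ is supercritical, then
\[
p^A_t(x,y)\asymp p_t(x,y)+\e^{\Lambda t}\frac{g_\sigma(x)g_\sigma(y)}{W(\sigma)}.
\]
\end{itemize}
In all three cases \eqref{EQMAIN} holds. The constants depend on $A$ only through the bound in \eqref{EQGB} and the rates in \eqref{EQGT}.
\end{theorem}

For $\Lambda\geq0$, the last inequality of Lemma~\ref{LM22} shows that the right sides in (2) and (3) are comparable to that of \eqref{EQMAIN}. So it suffices to prove (1)--(3) and the short time bound.

If $\pi\neq0$ and $\vartheta\geq1/2$, we take $\Lambda$ from Proposition~\ref{PRO42}. It has the required relation to $r$ by Proposition~\ref{PRO33}. The remaining cases are treated at the end of \S\ref{SEC52}.

We first dispose of $t\leq6$. We have $I_t=0$ for $t<\eta$. For $\eta\leq t\leq6$, Proposition~\ref{PRO34} and Lemma~\ref{LM21} give
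\[
I_t(x,y)\lesssim g_1(x)\,U([0,6])\,g_1(y)\lesssim a_x(1)a_y(1)\lesssim p_t(x,y).
\]
So $p^A_t\asymp p_t$ for $t\leq6$. For the same reason the right sides in (1)--(3) are comparable to $p_t$ when $1\leq t\leq6$.

From now on $t\geq6$. In $I_t=a_x*U*e_y$ we denote the three durations by $s_1,s,s_2$. Their sum is $t$, so one of them lies in $[t/3,t]$. Put $\sigma':=2\vee(\sigma/3)\leq t/3$. By Lemma~\ref{LM21} and Proposition~\ref{PRO34},
\begin{equation}\label{EQENDS}
\int_0^{\sigma'}a_x\asymp g_\sigma(x),\quad\int_0^{\sigma'}e_y\asymp g_\sigma(y),\quad\int_0^{t/3}a_x\asymp g_t(x),\quad\int_0^{t/3}e_y\asymp g_t(y).
\end{equation}

\subsection{Criticality and supercriticality}

Let $\Lambda\geq0$. Multiply $a_x$, $U$ and $e_y$ by $\e^{-\Lambda\,\cdot}$ and call the results $a^\circ_x$, $U^\circ$ and $e^\circ_y$. Then $\e^{-\Lambda t}I_t=(a^\circ_x*U^\circ*e^\circ_y)(t)$. We claim that
\[
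\int_0^ta^\circ_x\lesssim g_\sigma(x),\qquad\sup_{[t/3,t]}a^\circ_x\lesssim\e^{-\Lambda t/3}\frac{g_t(x)}t\lesssim\frac{g_\sigma(x)}t.
\]
For $\sigma=t$ this is Lemma~\ref{LM21}. For $\sigma=\tau<t$ we use in addition $\Lambda\tau\geq1$, $g_t\leq(t/\tau)^2g_\tau$ and $\sum_j\e^{-j}g_{(j+1)\tau}\lesssim g_\tau$. The same bounds hold for $e^\circ_y$.

By Proposition~\ref{PRO42}, $U^\circ([0,t])\lesssim t/W(\sigma)$, and the density of $U^\circ$ is $\asymp1/W(\sigma)$ on $[t/3,t]$. So each of the three regions $s_1\geq t/3$, $s\geq t/3$ and $s_2\geq t/3$ contributes $\lesssim g_\sigma(x)g_\sigma(y)/W(\sigma)$. By \eqref{EQENDS}, the region $s_1,s_2\leq\sigma'$ contributes at least a constant multiple of this quantity. Thus
\[
I_t(x,y)\asymp\e^{\Lambda t}\frac{g_\sigma(x)g_\sigma(y)}{W(\sigma)},
\]
and Proposition~\ref{PRO34} gives (2) and (3).

\subsection{Subcriticality}\label{SEC52}

Let $\Lambda<0$ and $\varepsilon_\sigma=W(\sigma)/\sigma$. By Proposition~\ref{PRO42},
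\begin{equation}\label{EQSUB}
U([0,t/3])\asymp U([0,t])\asymp\frac1{\varepsilon_\sigma},\qquad u(s)\asymp\frac{\e^{\Lambda s}}{W(\sigma)}+\frac{f(t)}{\varepsilon_\sigma^2}\quad\text{for }s\in[t/3,t].
\end{equation}
In view of Lemma~\ref{LM22} it suffices to prove
\begin{equation}\label{EQI}
I_t(x,y)\asymp\frac{a_x(t)g_t(y)+g_t(x)a_y(t)}{\varepsilon_\sigma}+\frac{f(t)g_t(x)g_t(y)}{\varepsilon_\sigma^2}+\e^{\Lambda t}\frac{g_\sigma(x)g_\sigma(y)}{W(\sigma)}.
\end{equation}
Restricting two of the three durations to $[0,t/3]$, in the three possible ways, gives the first two fractions as lower bounds. Restricting $s_1,s_2$ to $[0,\sigma']$ and using $\e^{\Lambda s}\geq\e^{\Lambda t}$ gives the last term.

For the upper bound, the regions $s_1\geq t/3$ and $s_2\geq t/3$ are controlled by the first fraction. In the region $s\geq t/3$ we insert \eqref{EQSUB}. The part $f(t)/\varepsilon_\sigma^2$ yields the second fraction. It remains to consider the part $\e^{\Lambda s}/W(\sigma)$.

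Where $s_1,s_2\leq\sigma$ we have $\e^{\Lambda s}\lesssim\e^{\Lambda t}$, which yields the last term of \eqref{EQI}. If $s_1>\sigma$, then $\sigma=\tau<t$ and $\int_\tau^ta_x\lesssim t(t/\tau)^\gamma a_x(t)$. Since $|\Lambda|\tau\geq1$, this region contributes
\[
\lesssim\e^{-t/(3\tau)}\Big(\frac t\tau\Big)^{\gamma+1}\frac\tau{W(\tau)}\,a_x(t)g_t(y)\lesssim\frac{a_x(t)g_t(y)}{\varepsilon_\sigma}.
\]
The region $s_2>\sigma$ is symmetric. This proves \eqref{EQI}, and hence (1), when $\vartheta\geq1/2$.

Before treating the remaining cases, we note that if $\Lambda<0$ and $\tau$ is bounded, then the right side of (1) is comparable to $p_t$. Indeed $M_\sigma\lesssim1$, and by Lemma~\ref{LM21},
\begin{equation}\label{EQFAR}
\e^{\Lambda t}g_\sigma(x)g_\sigma(y)\lesssim\e^{\Lambda t}t^{\gamma}a_x(t)a_y(t)\lesssim p_t(x,y).
\end{equation}
If $\pi\neq0$ and $\vartheta<1/2$, then $1-r\asymp1$. Take the number $\Lambda\asymp-1$ that Proposition~\ref{PRO42} assigns to the parameter $1/2$. The measure $U$ increases with the parameter, so all the upper bounds above remain valid. The lower bound follows from $p^A_t\gtrsim p_t$ and \eqref{EQFAR}. Finally, if $\pi=0$, then $r\leq1/8$ and $P^A=\RR$, and we take $\Lambda=-1$. The proof of Theorem~\ref{THM51} is complete.\qed

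\begin{remark}
When $r\geq1$, the number $\Lambda$ is the exponential growth rate of $P^A_t$. When $r<1$ it is not a spectral bound, since the kernel eventually decays like $p_t$. It describes the passage from critical to free behaviour after the time $\tau$, and it is not unique.
\end{remark}

\subsection{Superharmonic functions and the bottom of the spectrum}\label{SEC53}

The hypotheses of Theorem~\ref{THM51} remain in force. Call a Borel function $v$ \emph{superharmonic} if $0<v<\infty$ and $P^A_tv\leq v$ for all $t$. The next corollary is the trichotomy of \cite{L17, T14} without symmetry. Its first formula gives the order of growth found in \cite{TW16} for all the perturbations considered here.

\begin{corollary}\label{COR53}
For $t\geq1$ and $x\in E$,
\begin{equation}\label{EQMASS}
P^A_t1(x)\asymp1+\e^{(\Lambda\vee0)t}\,\frac{\sigma g_\sigma(x)}{W(\sigma)}.
\end{equation}
Furthermore:
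\begin{itemize}
\item[(1)] $A$ is subcritical if and only if $p^A_t\asymp p_t$ for all $t$, with constants depending on $r$. In this case $\int_0^\infty P^A_t1_B\,dt$ is a bounded superharmonic function.
\item[(2)] If $A$ is critical, there is $h\asymp g_\infty$ with $P^A_th=h$ for all $t$, and $\int_0^\infty P^A_tv\,dt\equiv\infty$ whenever $v\geq0$ and $m(v>0)>0$.
\item[(3)] $A$ is supercritical if and only if there is no superharmonic function.
\end{itemize}
\end{corollary}
\begin{proof}
By Lemma~\ref{LM21}(2), $\int g_\sigma dm\asymp\sigma$. On $\{\lx{y}\leq\sigma\}$ we have $p_t(x,y)\lesssim f(\sigma)$, and elsewhere $M_\sigma(y)\lesssim1$. Hence
\[
1\lesssim\int M_\sigma(y)p_t(x,y)m(dy)\lesssim1+\frac{\sigma^2f(\sigma)}{W(\sigma)}\lesssim1.
\]
Integrating \eqref{EQMAIN} in $y$ gives \eqref{EQMASS}. For $r\geq1$ this is unbounded in $t$, and for $r<1$ we may use \eqref{EQFAR}. This proves (1).

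Let $r=1$. By Proposition~\ref{PRO33}, $Kh=h$. The Markov property at time $t$ then gives $h=\int_{(0,t]}\KK(\cdot;ds,E,dw)h(w)+P^-_th$. Iterating $n$ times produces the first $n$ terms of the series for $P^A_th$ and a remainder. For any $\lambda>0$ the remainder is at most $\|h\|_\infty\e^{\lambda t}(\delta+C_0\e^{-\lambda\eta})^n$, which tends to $0$ if $\lambda$ is large. So $P^A_th=h$. The divergence in (2) follows from $\int_1^\infty dt/W(t)=\infty$.

If $r>1$, then $P^A_tv\to\infty$ for every $v>0$ by Theorem~\ref{THM51}(3). Together with (1) and (2) this proves (3).
\end{proof}

Finally we return to the setting of \cite{L17}. Suppose that $X$ is $m$-symmetric and strong Feller with a regular Dirichlet form $(\EE,\FF)$, that $\mu^\pm$ are smooth in the strict sense, that $F$ is symmetric, and that $\Pi\neq0$. Let $\rho^+$ be the marginal of $\Pi$, let $\Pi(v):=\int v(z)v(w)\Pi(dz,dw)$, and let $\EE^-$ be the Dirichlet form of $P^-_t$. By \cite[Lemma~3.2]{L17}, whose hypotheses follow from \eqref{EQGB} and \eqref{EQGT}, the closed form of $P^A_t$ is $\EE^-(v,v)-\Pi(v)$ with domain $\FF$. Li's bottom of the spectrum is
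\[
\lambda(\mu+F):=\inf\Big\{\EE^-(v,v)-\Pi(v):v\in\FF,\ \int_Ev^2d\rho^+=1\Big\}.
\]

\begin{corollary}\label{COR54}
In this setting $\lambda(\mu+F)$ has the sign of $1-r$, and $1\wedge|\lambda(\mu+F)|\asymp|1-r|$. Thus $\Lambda$ in Theorem~\ref{THM51} has the sign of $-\lambda(\mu+F)$ and
\[
|\Lambda|\,W(1/|\Lambda|)\asymp1\wedge|\lambda(\mu+F)|.
\]
\end{corollary}
\begin{proof}
For $\beta>0$, replace $\mu^+$ by $\beta\mu^+$ and $\e^{F^+}-1$ by $\beta(\e^{F^+}-1)$. This changes $\Pi$ to $\beta\Pi$ and $r$ to $\beta r$. If $\beta r\leq1$, then by \eqref{EQMASS} and symmetry the $L^2$ norm of the new semigroup grows at most linearly, so $\EE^-\geq\beta\Pi$. If $\beta r>1$, this norm grows exponentially by Theorem~\ref{THM51}(3), so the inequality fails. Hence $r=\sup_v\Pi(v)/\EE^-(v,v)$.

By the Cauchy-Schwarz inequality and the Stollmann-Voigt inequality \cite{SV96} for the killed process,
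\[
\Pi(v)\leq\int v^2d\rho^+\leq\|G\rho^+\|_\infty\,\EE^-(v,v)\leq C_0\,\EE^-(v,v).
\]
If $r\leq1$, then $\EE^--\Pi\geq(1-r)\EE^-$, and if $r>1$, then $\EE^--\Pi\geq-(1-1/r)\Pi$. These give the lower bounds below, and a maximizing sequence for $r$ gives the upper bounds:
\[
\begin{aligned}
(1-r)/C_0&\leq\lambda(\mu+F)\leq(1-r)/r&&\text{if }r\leq1,\\
(1-r)/r&\leq\lambda(\mu+F)\leq(1-r)/C_0&&\text{if }r>1.
\end{aligned}
\]
Since $r\leq C_0$, the assertion follows.
\end{proof}

\end{document}
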